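\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Effective fronts and the area formula]
{A short proof of the differentiability of effective fronts at irrational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Yu proved that the effective front of a continuous periodic medium in the plane is differentiable at every irrational point.
We give a one-page proof that uses neither Aubry--Mather theory nor planar topology.
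At an irrational corner, solutions of the cell problem would form a Lipschitz map of the torus sending a certain compact set onto a dense set, while the area formula shows that this image is null.
The argument works in every dimension, and so it also extends a theorem of Burago, Ivanov and Kleiner on stable norms from $C^3$ metrics to continuous ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Let $\T^n=\R^n/\Z^n$, and let $H=H(y,p)\in C(\T^n\times\R^n)$ be convex and coercive in $p$.
The equation $u^\ep_t+H(x/\ep,Du^\ep)=0$ homogenizes to $u_t+\ol H(Du)=0$ as $\ep\to0$.
Here $\ol H(p)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
H(y,p+Dv)=\ol H(p)\qquad\text{in }\T^n
\end{equation}
admits a viscosity solution.
Every such solution $v$ is Lipschitz, and
\begin{equation}\label{inf-max}
\ol H(p)=\inf_{\phi\in C^\infty(\T^n)}\max_{y\in\T^n}H(y,p+D\phi(y)).
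\end{equation}
See \cite{LPV,Tran} for these facts.

A front moving with normal speed $a\in C(\T^n,(0,\infty))$ corresponds to $H(y,p)=a(y)|p|$.
The effective Hamiltonian is then a norm, denoted by $\ol H_a$. Put
\[
S_a=\{p\,:\,\ol H_a(p)\le1\},\qquad
D_a=\partial\ol H_a(0)=\{q\,:\,p\cdot q\le \ol H_a(p)\text{ for all }p\}.
\]
These convex bodies are polar to each other, and $D_a$ is the \emph{effective front}.
For $q\in\partial D_a$, the face of $S_a$ with outer normal $q$ is
\[
\Gamma_q=\{p\in S_a\,:\,p\cdot q=1\}.
\]
It is a nonempty convex set on which $\ol H_a=1$.
We call $q$ \emph{irrational} if $k\cdot q\ne0$ for all $k\in\Z^n\setminus\{0\}$.

For $n=2$ and smooth $a$, Bangert \cite{Bangert} showed that $D_a$ has no irrational corners; see Mather \cite{Mather} for twist maps, and \cite{Yu} for a recent account.
Bangert's proof depends on the way minimal geodesics are ordered in the plane.
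This order is lost when $a$ is only continuous, and new fronts appear, including all centrally symmetric convex polygons with vertices in rational directions \cite{JTY}.
Tran and Yu \cite{TY} proved that irrational corners are nevertheless still impossible.

\subsection{Main results}
Our purpose is to give a short proof of the two main theorems of \cite{TY}.

\begin{thm}[Tran--Yu]\label{thm:front}
Let $a\in C(\T^2,(0,\infty))$.
Then no line segment in $\partial S_a$ has irrational slope.
In dual terms, every irrational point of $\partial D_a$ is a point of differentiability.
\end{thm}

\begin{thm}[Tran--Yu]\label{thm:mech}
Let $H(y,p)=\frac12|p|^2+V(y)$ with $V\in C(\T^n)$.
\begin{itemize}
\item[(1)] In any dimension, if $\ol H(p_0)\ne\ol H(p_1)$ and $0<\lambda<1$, then
\[
\ol H(\lambda p_0+(1-\lambda)p_1)<\lambda\ol H(p_0)+(1-\lambda)\ol H(p_1).
\]
\item[(2)] If $n=2$ and $c>\max V$, then no line segment in $F_c=\{\ol H=c\}$ has irrational slope.
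\end{itemize}
\end{thm}

Theorem \ref{thm:front} is the case $n=2$ of the following statement, which we prove directly.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $a\in C(\T^n,(0,\infty))$.
If $q\in\partial D_a$ is irrational, then $\Gamma_q$ does not contain $n$ linearly independent vectors.
\end{thm}

The proof in \cite{TY} is the only earlier one that we know of for continuous $a$.
It constructs Aubry sets and global characteristics, and shows by a blow-up that the difference of two solutions has zero derivative at every point of a common characteristic.
It then cuts and reglues characteristics in order to control the gaps between them along a periodic transversal.
Our proof needs none of these steps.
The Aubry set is replaced by the set of minimum points of one periodic function, and derivatives are compared only where Rademacher's theorem provides them.

\subsection{Connection with stable norms}
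Define a periodic distance on $\R^n$ by
\begin{equation}\label{dist}
d(x,y)=\inf\int_0^1\frac{|\dot\gamma(s)|}{a(\gamma(s))}\,ds,
\end{equation}
where $\gamma$ ranges over piecewise $C^1$ curves from $x$ to $y$.
Its stable norm $\|x\|_a=\lim_{\lambda\to\infty}d(0,\lambda x)/\lambda$ has unit ball $D_a$, and so has subdifferential $\Gamma_q$ at $q\in\partial D_a$.
For irrational $q$, Theorem \ref{thm:main} gives a vector $e\ne0$ with $p\cdot e=0$ for all $p\in\Gamma_q$.
Hence the restriction of $\|\cdot\|_a$ to the plane spanned by $q$ and $e$ is differentiable at $q$.
Burago, Ivanov and Kleiner \cite{BIK} proved this for $C^3$ metrics, and \cite[Question 4]{TY} asks whether less regularity is enough.
Theorem \ref{thm:main} shows that continuity is.

Our strategy comes from the smooth theory.
Using subsolutions of the cell problem as ``generalized coordinates'', in which a minimizing curve becomes a dense line in a torus, goes back to \cite{BIK}.
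Massart \cite{Ma1,Ma2} builds similar maps from weak KAM solutions, and bounds the image of the Aubry set by means of a uniform second-order estimate.
Tran and Yu \cite[Remark 1]{TY} suggested that the method of \cite{BIK} might reach continuous metrics if a uniform first-order estimate could be established.
Our observation is that no uniform estimate is required: by the area formula, it suffices that the gradients agree almost everywhere on the relevant set.
We also use an idea familiar from weak KAM theory \cite{Fa}, that the minimum set of a solution minus a subsolution is invariant backward in time.

Part (1) of Theorem \ref{thm:mech} is a separate and easier matter.
It is due to Evans and Gomes \cite{EG} for smooth $V$, and we obtain it by the usual averaging of solutions; compare \cite[Section 6]{AS}.

\subsection{An open problem}
Suppose that $\Gamma_q$ spans $\R^n$, and let $r$ be the dimension over $\Q$ of the span of the coordinates of $q$.
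Theorem \ref{thm:main} says that $r\le n-1$.
For smooth $a$, Massart \cite{Ma1} proved that $2r-1\le n$, which is stronger when $n\ge4$.

\begin{quest}
Does the bound $2r-1\le n$ hold for every $a\in C(\T^n,(0,\infty))$?
\end{quest}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the textbook facts that we use.
All three theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Besides \eqref{cell} and \eqref{inf-max}, we quote only the following.

\begin{itemize}
\item[(F1)] \emph{Viscosity solutions} \cite[Chapter 1]{Tran}.
Let $u$ be a viscosity solution of $H(x,Du)=c$.
If $u-\varphi$ has a local minimum at $x$ and $\varphi$ is differentiable at $x$, then $H(x,D\varphi(x))\ge c$.
If $u$ is differentiable at $x$, then $H(x,Du(x))=c$.

\item[(F2)] \emph{Rademacher's theorem and the area formula} \cite[Chapter 3]{EGa}.
A Lipschitz map $h:\R^n\to\R^n$ is differentiable a.e., and $|h(E)|\le\int_E|\det Dh|\,dx$ for every measurable set $E$.

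\item[(F3)] \emph{Kronecker's theorem} \cite[Chapter XXIII]{HW}.
If $q$ is irrational, then $\{k-tq\,:\,k\in\Z^n,\ t>0\}$ is dense in $\R^n$.
\end{itemize}

Let $w:\R^n\to\R$ be Lipschitz with $H(x,Dw)\le c$ a.e., and let $w^\ep$ be its standard mollification.
Since $H$ is uniformly continuous for bounded $p$, Jensen's inequality gives
\begin{equation}\label{mollify}
\sup_{x\in\R^n}H(x,Dw^\ep(x))\le c+o(1)\qquad\text{as }\ep\to0.
\end{equation}

The next lemma is the classical optimal control formula for the eikonal equation.
We include a proof to make clear that continuity of $a$ suffices.
Note that the distance \eqref{dist} is comparable to the Euclidean one, so its closed balls are compact.

\begin{lem}\label{lem:control}
Let $u$ be a Lipschitz viscosity solution of $a(x)|Du|=1$ in $\R^n$.
Then, for all $x\in\R^n$ and $t>0$,
\[
\min\{u(y)\,:\,d(x,y)\le t\}=u(x)-t.
\]
\end{lem}

\begin{proof}
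Integrating $Du^\ep$ along curves and using \eqref{mollify}, we get $u(x)-u(y)\le d(x,y)$.
Thus the minimum is at least $u(x)-t$.

For the reverse inequality, let $w=d(x,\cdot)$.
Using straight segments in \eqref{dist}, we see that $a|Dw|\le1$ a.e.
Fix $\theta\in(0,1)$.
For small $\ep$, \eqref{mollify} gives $\theta a|Dw^\ep|<1$ everywhere, so $u+\theta w^\ep$ has no local minimum by (F1).
Its minimum over $\{w\le t\}$ is therefore attained on $\{w=t\}$, and
\[
\min_{\{w=t\}}(u+\theta w^\ep)\le u(x)+\theta w^\ep(x).
\]
Letting $\ep\to0$ and then $\theta\to1$, we obtain $\min_{\{w=t\}}u+t\le u(x)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p_1,\dots,p_n\in\Gamma_q$ are linearly independent, and let $p_0\in\Gamma_q$ be their average.
Since $\ol H_a=1$ on $\Gamma_q$, the cell problem provides Lipschitz viscosity solutions
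\[
u_i(x)=p_i\cdot x+v_i(x),\qquad i=0,1,\dots,n,
\]
of $a(x)|Du|=1$ in $\R^n$, with each $v_i$ periodic.
Let $\bar u=\frac1n(u_1+\dots+u_n)$.
The function $u_0-\bar u$ is continuous and periodic, so
\[
M=\Big\{x\in\R^n\,:\,(u_0-\bar u)(x)=\min_{\R^n}\,(u_0-\bar u)\Big\}
\]
is nonempty, closed and $\Z^n$-periodic.
Let $P$ be the invertible matrix with rows $p_1,\dots,p_n$, and define a Lipschitz map $h:\R^n\to\R^n$ by
\[
h=P^{-1}(u_1,\dots,u_n)^{T}.
\]
Then $h(x+k)=h(x)+k$ for $k\in\Z^n$. Also, $P^{-1}(1,\dots,1)^T=q$.

\medskip

\noindent{\bf Step 1.} \emph{The set $h(M)$ has measure zero.}
Let $x\in M$ be a point at which $u_1,\dots,u_n$ are differentiable.
As $u_0-\bar u$ has a minimum at $x$, (F1) gives
\[
a(x)|D\bar u(x)|\ge1,\qquad\text{while}\qquad a(x)|Du_i(x)|=1\quad\text{for }1\le i\le n.
\]
An average of unit vectors has length less than $1$ unless they all coincide.
Hence $Du_1(x)=\dots=Du_n(x)$, and $\det Dh(x)=0$ because $n\ge2$.
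By (F2), $|h(M)|=0$.

\medskip

\noindent{\bf Step 2.} \emph{If $x\in M$ and $t>0$, then $h(x)-tq\in h(M)$.}
By Lemma \ref{lem:control}, there is a point $y$ with $d(x,y)\le t$ and $u_0(y)=u_0(x)-t$.
By the same lemma,
\begin{equation}\label{drop}
u_i(y)\ge u_i(x)-t\qquad\text{for }1\le i\le n.
\end{equation}
Averaging, we find $(u_0-\bar u)(y)\le(u_0-\bar u)(x)$.
Since $x$ is a minimum point, this is an equality.
So $y\in M$, and equality holds in \eqref{drop} for every $i$.
This says that $h(y)=h(x)-tq$.

\medskip

\noindent{\bf Step 3.} \emph{Conclusion.}
The set $h(M)=h(M\cap[0,1]^n)+\Z^n$ is closed and $\Z^n$-periodic.
By Step 2 and (F3), it is dense.
Therefore $h(M)=\R^n$, which contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Let $q\in\partial D_a$ be irrational.
Two distinct points of the line $\{p\,:\,p\cdot q=1\}$ are linearly independent, so $\Gamma_q$ is a single point by Theorem \ref{thm:main}.
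A segment of irrational slope in $\partial S_a$ would lie in such a face, so there is none.
Moreover, the supporting lines of $D_a$ at $q$ are the lines $\{x\,:\,p\cdot x=1\}$ with $p\in\Gamma_q$.
There is thus exactly one, and $\partial D_a$ is differentiable at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mech}]
(1) For $i=0,1$, let $c_i=\ol H(p_i)$, let $v_i$ solve \eqref{cell} with $p=p_i$, and write $\xi_i=p_i+Dv_i$.
Choose $R>0$ with $|\xi_0|,|\xi_1|\le R$ a.e.
Subtracting the two cell problems gives
\[
|c_1-c_0|=\tfrac12\big|(\xi_1+\xi_0)\cdot(\xi_1-\xi_0)\big|\le R\,|\xi_1-\xi_0|\qquad\text{a.e.}
\]
Consequently, almost everywhere,
\begin{align*}
\tfrac12|\lambda\xi_0+(1-\lambda)\xi_1|^2+V
&=\lambda c_0+(1-\lambda)c_1-\frac{\lambda(1-\lambda)}{2}|\xi_1-\xi_0|^2\\
&\le\lambda c_0+(1-\lambda)c_1-\frac{\lambda(1-\lambda)}{2R^2}(c_1-c_0)^2.
\end{align*}
Take $\phi=(\lambda v_0+(1-\lambda)v_1)^\ep$ in \eqref{inf-max} and let $\ep\to0$.
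By \eqref{mollify}, the last line is an upper bound for $\ol H(\lambda p_0+(1-\lambda)p_1)$.
Since $c_0\ne c_1$, this proves (1).

\smallskip

(2) Let $a=(2(c-V))^{-1/2}\in C(\T^2,(0,\infty))$.
For all $y$ and $\xi$, the numbers $\frac12|\xi|^2+V(y)-c$ and $a(y)|\xi|-1$ have the same sign.
The equations $\frac12|p+Dv|^2+V=c$ and $a|p+Dv|=1$ thus have the same viscosity solutions.
Hence $F_c=\partial S_a$, and Theorem \ref{thm:front} applies.
\end{proof}

\begin{rem}
Lemma \ref{lem:control} and the proof of Theorem \ref{thm:main} use only that $H(y,\cdot)$ is a norm with strictly convex unit ball, depending continuously and periodically on $y$.
Lengths in \eqref{dist} are then measured in the dual norm.
In particular, Theorem \ref{thm:main} holds for every continuous periodic Riemannian metric, conformally flat or not.
Strict convexity, which enters only in Step 1, cannot be dropped: a norm independent of $y$ is its own effective Hamiltonian, and its unit ball may have an edge of irrational slope.
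\end{rem}

\begin{thebibliography}{99}

\bibitem{AS}
S. N. Armstrong, P. E. Souganidis,
\emph{Stochastic homogenization of level-set convex Hamilton--Jacobi equations},
Int. Math. Res. Not. IMRN (2013); arXiv:1203.6303.

\bibitem{Bangert}
V. Bangert,
\emph{Geodesic rays, Busemann functions and monotone twist maps},
Calc. Var. Partial Differential Equations 2 (1994), 49--63.

\bibitem{BIK}
D. Burago, S. Ivanov, B. Kleiner,
\emph{On the structure of the stable norm of periodic metrics},
Math. Res. Lett. 4 (1997), 791--808.

\bibitem{EGa}
L. C. Evans, R. F. Gariepy,
\emph{Measure Theory and Fine Properties of Functions},
CRC Press, 1992.

\bibitem{EG}
L. C. Evans, D. Gomes,
\emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I},
Arch. Ration. Mech. Anal. 157 (2001), 1--33.

\bibitem{Fa}
A. Fathi,
\emph{Weak KAM Theorem in Lagrangian Dynamics},
lecture notes.

\bibitem{HW}
G. H. Hardy, E. M. Wright,
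\emph{An Introduction to the Theory of Numbers},
5th ed., Oxford University Press, 1979.

\bibitem{JTY}
W. Jing, H. V. Tran, Y. Yu,
\emph{Effective fronts of polygon shapes in two dimensions},
SIAM J. Math. Anal. 55 (2023).

\bibitem{LPV}
P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations},
unpublished manuscript, 1987.

\bibitem{Ma1}
D. Massart,
\emph{Vertices of Mather's beta function, II},
Ergodic Theory Dynam. Systems 29 (2009); arXiv:math/0612019.

\bibitem{Ma2}
D. Massart,
\emph{Differentiability of Mather's beta function in low dimensions},
arXiv:0909.3371.

\bibitem{Mather}
J. N. Mather,
\emph{Differentiability of the minimal average action as a function of the rotation number},
Bol. Soc. Brasil. Mat. 21 (1990), 59--70.

\bibitem{Tran}
H. V. Tran,
\emph{Hamilton--Jacobi Equations: Theory and Applications},
Graduate Studies in Mathematics 213, American Mathematical Society, 2021.

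\bibitem{TY}
H. V. Tran, Y. Yu,
\emph{Differentiability of effective fronts in the continuous setting in two dimensions},
arXiv:2203.13807.

\bibitem{Yu}
Y. Yu,
\emph{Geometry of the minimal level set of the effective Hamiltonian in two dimensions},
arXiv:2602.23470.

\end{thebibliography}

\end{document}
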